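\documentclass[a4paper,12pt]{article}
\usepackage[vscale=0.85,includefoot]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{\bf On the exact shapes of pseudospectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

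\begin{abstract}
\noindent
Pseudospectra of matrices can approximate any bounded plane domain. We
determine which sets they can be exactly. A compact set with nonsingular
algebraic boundary is a pseudospectrum if and only if every branch of the
Schwarz reflection in the boundary sends the closed exterior into the
interior, apart from the trivial fixed points on the boundary. Allowing
corners, we obtain a complete description of the pseudospectra at regular
levels. These are all but finitely many levels of any given matrix.

\medskip\noindent
In particular, all smooth quadrature domains are pseudospectra, whereas
non--circular ellipses, annuli and Cassini ovals are not. We also show that the
resolvent norm of a matrix may have whole arcs of critical points, and we
determine the algebraic curves which carry such arcs.
\end{abstract}

\section{Preliminaries and results}\label{s:1}

Let $\P^1=\C\cup\{\infty\}$ be the Riemann sphere. Vectors carry the Euclidean
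norm, matrices carry the operator norm, and an asterisk denotes the conjugate
transpose. For a complex square matrix $A$ and $z\in\C$ let $\sigma_A(z)$ be the
smallest singular value of $A-z$. Outside the spectrum it equals
$\|(A-z)^{-1}\|^{-1}$. For $\eps>0$ the compact set
\[
\Lambda_\eps(A):=\{z\in\C\;|\;\sigma_A(z)\le\eps\}
\]
is the {\em pseudospectrum} of $A$ at level $\eps$. It consists of the
eigenvalues of all matrices within distance $\eps$ of $A$. We refer to
\cite{TE} for its role in numerical analysis and stability theory. Our subject
is the inverse problem: which subsets of the plane are of the form
$\Lambda_\eps(A)$?

For the numerical range the corresponding problem was solved by Helton and
Spitkovsky \cite{HS}, by means of the Helton--Vinnikov theorem on definite
determinantal representations \cite{HV}. For pseudospectra it is well known
(see e.g.\ \cite{BLP}) that the boundary lies on the algebraic curve
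$\Delta_{A,\eps}(z,\bar z)=0$, where
\[
\Delta_{A,\eps}(z,w):=\det\bigl((A^*-w)(A-z)-\eps^2\bigr).
\]
In the converse direction, the strongest result we know is approximate. Pal and
Yakubovich proved that the pseudospectra of a nilpotent matrix can be made to
interlace any finite, strictly nested chain of bounded domains containing the
origin (\cite{PY}, Theorem 4.1). They leave open the description of all
functions $\sigma_A$, also for operators. We treat the exact problem for one
level and for finite matrices. It turns out to have a global obstruction which
approximation does not detect.

Let $K\subset\C$ be non--empty and compact. We write
\[
E:=\P^1\setminus\inn K
\]
for its closed exterior and $Z\subset\P^1\times\P^1$ for the Zariski closure of
$\{(a,\bar a)\,|\,a\in\partial K\}$. When $Z$ is a curve, the relation
$(a,\bar b)\in Z$ says that $b$ is one of the values at $a$ of the multivalued
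Schwarz reflection in $\partial K$. We consider a reflection condition and a
local condition.
\begin{itemize}
\item[(R)] If $a,b\in E$ and $(a,\bar b)\in Z$, then $a=b\in\partial K$.
\item[(L)] For each $a\in\partial K$ there are a direction $\nu\in\C\setminus\{0\}$
and distinct real analytic germs $\varphi_1,\dots,\varphi_r$ vanishing at $0$,
with $r\ge1$, such that in the coordinates
\begin{equation}\label{e:st}
z=a+\nu(t+is),\qquad w=\bar a+\bar\nu(t-is)
\end{equation}
the germ of $Z$ at $(a,\bar a)$ is the union of the complex graphs
$t=\varphi_j(s)$, and the germ of $K$ at $a$ is
$\{t\le\max_j\varphi_j(s)\}$.
\end{itemize}
Condition (L) holds with $r=1$ if $K$ has {\em nonsingular algebraic boundary}.
By this we mean that $K$ is the closure of its interior and that $Z$ is a curve
which is nonsingular at the points $(a,\bar a)$, $a\in\partial K$. Elsewhere
$Z$ may have arbitrary singularities. The case $r\ge2$ allows corners, such as
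those of a union of two overlapping discs. Neither $K$ nor its complement has
to be connected.

The following statement will be proved in Section \ref{s:4} as Theorem
\ref{th:main}.

\medskip
{\em A non--empty compact set is the pseudospectrum of a matrix at a regular
level if and only if it satisfies {\rm(L)} and {\rm(R)}. A set with nonsingular
algebraic boundary is a pseudospectrum, at any level whatsoever, if and only if
it satisfies {\rm(R)}.}

\medskip
Necessity is shown in Section \ref{s:2}. Sufficiency takes two steps. In
Section \ref{s:3} we construct a rational matrix function whose norm equals one
on $\partial K$. In Section \ref{s:4} we approximate it by resolvents in such a
way that the curve $Z$ is preserved exactly. Section \ref{s:5} contains examples
and the application to critical points.

Several ingredients have precedents. Studying a determinantal curve through its
kernel vectors is classical, see \cite{Vi}. Pairs of points with
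$(a,\bar b)\in Z$ occur as obstructions to Hermitian sums of squares in
\cite{DP,PS}. The separation argument in Lemma \ref{l:kernel} is the usual one
for Hermitian Positivstellens\"atze, compare \cite{PS,GKVW}. For quadrature
domains, an exact description by the norm of a resolvent {\em applied to one
fixed vector} is due to Putinar and Gustafsson \cite{Pu,GP}.

It remains to say what a regular level is. Let $\sigma:=\sigma_A(a)>0$. A
{\em minimal pair} at $a$ is a pair of unit vectors $u,v$ with
$(A-a)v=\sigma u$ and $(A-a)^*u=\sigma v$. We use the notion of critical point
studied by Lewis and Pang \cite{LP}, see also \cite{ABBO,GO}.

\begin{definition}\label{d:reg}
A point $a$ outside the spectrum of $A$ is {\em resolvent--critical} if
$u^*v=0$ for some minimal pair at $a$. A level $\eps>0$ is {\em regular} if no
resolvent--critical point satisfies $\sigma_A(a)=\eps$.
\end{definition}

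Every matrix has only finitely many levels which are not regular. Indeed, the
critical set is semialgebraic, hence a finite union of connected manifolds on
which $\sigma_A$ has constant multiplicity. The derivative of $\sigma_A$ along
a tangent vector $\nu$ of such a manifold equals $-\mathrm{Re}(\nu u^*v)$ for
every minimal pair, and is therefore zero.

At these exceptional levels (R) is still necessary, but we do not classify the
boundary singularities which may then replace (L). Nor does our proof bound the
size of the matrix.

\section{The reflection condition}\label{s:2}

In this section we prove that (R) and (L) are necessary. We begin with a local
statement which will serve for sufficiency as well.

Let $R$ be a holomorphic matrix function near $a\in\C$. We call $R$
{\em transversal of order $r$} at $a$ in the direction $\nu$ if the matrix
$1-R^*R$ is positive semidefinite at $a$, has there a kernel of dimension
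$r\ge1$, and has a derivative in the direction $\nu$ which is positive definite
on this kernel.

Suppose $\sigma_A(a)=\eps$ and $R=\eps(A-z)^{-1}$. The unit vectors of the kernel
are then the vectors $u$ of the minimal pairs, and the derivative takes on them
the value $-2\eps^{-1}\mathrm{Re}(\nu u^*v)$. The numbers $u^*v$ form a
numerical range, which is compact and convex. Hence $R$ is transversal in some
direction if and only if $a$ is not resolvent--critical.

\begin{lemma}\label{l:mono}
Let $R$ be transversal of order $r$ at $a$ in the direction $\nu$. There is a
rectangle around $a$, in the coordinates \eqref{e:st}, on which the following
holds for $R$ and for every holomorphic $\tilde R$ sufficiently close to $R$ on
a fixed neighbourhood of $a$. The $t$--derivative of $1-\tilde R^*\tilde R$ is
positive definite on the spectral subspace of the $r$ lowest eigenvalues. These
eigenvalues are strictly increasing in $t$, and the others are positive.
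\end{lemma}
\begin{proof}
The $r$ lowest eigenvalues are separated from the others, so their spectral
subspace depends continuously on the matrix. Together with Cauchy's estimates
this gives the first and the last assertion. The one--sided $t$--derivatives of
the $r$ lowest eigenvalues are values of the derivative of the matrix on unit
vectors of this subspace. Hence they are positive.
\end{proof}

\begin{proposition}\label{p:nec}
Every pseudospectrum $K=\Lambda_\eps(A)$ satisfies {\rm(R)}. If the level is
regular, it satisfies also {\rm(L)}.
\end{proposition}
\begin{proof}
The set $Z$ lies in the closure of the curve $\Delta_{A,\eps}=0$. If $A$ has
size $N$, then $\Delta_{A,\eps}$ has bidegree $(N,N)$ and the coefficient of
$z^N$ is $\pm\det(A^*-w)$. Thus $(\infty,\bar b)\in Z$ forces $b$ to be an
eigenvalue of $A$, hence an interior point of $K$. By symmetry it remains to
verify (R) for finite $a,b\in E$.

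If $(a,\bar b)\in Z$, there are non--zero vectors with
\[
(A-a)v=\eps u,\qquad (A-b)^*u=\eps v.
\]
From $\sigma_A(a),\sigma_A(b)\ge\eps$ we obtain $\|u\|\ge\|v\|\ge\|u\|$. So
$\sigma_A(b)=\eps$, and $u$ minimizes $\|(A-b)^*u\|/\|u\|$. This implies
$(A-b)(A-b)^*u=\eps^2u$, that is, $(A-b)v=\eps u=(A-a)v$. Therefore $a=b$, and
this point lies in $K\cap E=\partial K$.

Now let $\eps$ be regular and $a\in\partial K$. We apply Lemma \ref{l:mono} to
$R=\eps(A-z)^{-1}$. For $s=0$ the polynomial $\Delta_{A,\eps}$ vanishes at $t=0$
to order exactly $r$. For small real $s$, each of the $r$ lowest eigenvalues has
a zero. So the Weierstrass polynomial of $\Delta_{A,\eps}$ with respect to $t$
has only real roots for real $s$. By Rellich's theorem \cite{Re} these roots can
be labelled as real analytic functions of $s$. Near $a$, the set $K$ is the
region below the largest root. The germ of $Z$ is a union of some of the graphs
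of the roots, and it contains those which are largest for $s>0$ and for $s<0$.
This is (L).
\end{proof}

Discs will be used repeatedly. For $\gamma>0$ the matrix
$J=\left[\begin{smallmatrix}c&\gamma\\0&c\end{smallmatrix}\right]$ satisfies
\begin{equation}\label{e:disc}
\sigma_J(z)=\sqrt{|z-c|^2+\gamma^2/4}-\gamma/2 ,
\end{equation}
and this singular value is simple. Hence a closed disc of radius $\rho$ is a
pseudospectrum at any prescribed level $\eps<\rho$, and that level is regular.

\section{Rational matrices with a prescribed level curve}\label{s:3}

In this section and in the next one, up to Theorem \ref{th:main}, we assume
that $K$ satisfies (L) and (R) and is not a disc.

By (L), $Z$ is a curve, and each of its components contains infinitely many
points $(a,\bar a)$ with $a\in\partial K$. Let $\cC$ be the normalization of
$Z$. It is a compact Riemann surface, possibly disconnected. The coordinates
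$z,w$ are non--constant on each component. The map $(z,w)\mapsto(\bar w,\bar z)$
lifts to an antiholomorphic involution $\iota$ which preserves each component.
We call its fixed points {\em real}. For a matrix $h$ of rational functions on
$\cC$ we put
\[
h^{\#}(p):=h(\iota p)^* ,
\]
so that $z^\#=w$. Let $D_z,D_w$ be the pole divisors of $z,w$. They have the
same degree $n$, and they are disjoint by (R). We fix $k:=5n$ and a point
$\lambda\in\inn K$. Further, let
\[
\cC_+:=z^{-1}(E),\qquad \cC_-:=\iota\,\cC_+,\qquad
S:=\cC_+\cup\cC_-,\qquad \Gamma:=\cC_+\cap\cC_- .
\]
Conditions (L) and (R) have the following consequences.
\begin{itemize}
\item[-] $\Gamma$ is the set of real points of $\cC_+$. Over $a\in\partial K$
it has one point for each graph in (L), and $z$ is unramified at these points.
\item[-] Near a point of $\Gamma$, the set $\cC_+$ lies on one side of the curve
of real points.
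\item[-] For $p\in\cC_+\setminus\Gamma$ we have $\overline{w(p)}\in\inn K$.
\end{itemize}

Moreover, $S$ contains no component of $\cC$. Otherwise all points of that
component over $\partial K$, being boundary points of $\cC_+$, would lie in
$\Gamma$. Over all but finitely many points of $\partial K$ there is only one
point of $\Gamma$. So the component would have bidegree $(1,1)$, the set
$\partial K$ would lie on a circle or a line, and $K$ would be a disc.

Call $p\in\cC$ {\em bad} if $z(p)=z(\iota p)$ and either $p\ne\iota p$ or $z$
is ramified at $p$. A bad point is a ramification point or lies over a singular
point of $Z$. So there are finitely many, and none lies in $S$. We remove from
$\cC$ a finite $\iota$--invariant set which avoids $S$, contains the bad points
and meets every component. This leaves an affine curve $\cC^\circ\supset S$,
whose coordinate ring we denote by $\cR$.

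Finally, let $\cA$ be the ring of rational functions of $z$ without poles on
$E$, and let $\cB$ be the ring of rational functions on $\cC$ without poles on
$\cC_+$. Then $\cA$ is a localization of $\C[(z-\lambda)^{-1}]$, and $\cB$ is a
free $\cA$--module of rank $n$.

\subsection{Making the sheets orthogonal}

A {\em kernel} is a finite sum $h(p,q)=\sum_i f_i(p)\overline{f'_i(q)}$ with
$f_i,f'_i\in\cR$. It is {\em Hermitian} if $h(q,p)=\overline{h(p,q)}$. For a
column vector $f$ over $\cR$ we write $[f](p,q):=f(q)^*f(p)$. Sums and products
of kernels of this form are again of this form.

\begin{lemma}\label{l:kernel}
There are column vectors $x,x'$ over $\cR$ and matrices $G,G'$ over $\cA$ such
that, with $H:=[x]-[x']$, the following holds.
\begin{itemize}
\item[(i)] $H(p,\iota q)=0$ whenever $p\ne q$ and $z(p)=z(q)$.
\item[(ii)] The entries of $x$ generate the $\cA$--module $\cB$, and so do those
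of $x^\#$. The entries of $x$ span all jets along the divisor $k(D_z+D_w)$.
\item[(iii)] $x'=Gx$ and $x'^\#=x^\#G'$. Both $G$ and $G'$ have norm less than
one on $E$ and are $O(z^{-k})$ at infinity.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cI$ be the real vector space of Hermitian kernels with the vanishing
property (i). It is stable under multiplication by Hermitian kernels. Let
$p_0\in\cC^\circ$. Since $p_0$ is not bad, $(p_0,\iota p_0)$ is not in the Zariski
closure of $\{(p,q)\,|\,p\ne q,\ z(p)=z(q)\}$ in $\cC^\circ\times\cC^\circ$. So
some kernel $h_0$ has the vanishing property and satisfies $h_0(p_0,p_0)\ne0$.
Passing to $h_0(p,q)\overline{h_0(q,p)}$ we see that
\begin{equation}\label{e:nozero}
\text{for each }p_0\in\cC^\circ\text{ there is }h\in\cI\text{ with }h(p_0,p_0)\ne0 .
\end{equation}

Fix a compact $\iota$--invariant neighbourhood $S'\subset\cC^\circ$ of $S$. Let
$g$ be a vector of generators of the algebra $\cR$, scaled so that
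$\|g\|\le1/2$ on $S'$. Consider the convex cone $\cM$ of all kernels
\[
[f]+(1-[g])[f']+h,\qquad h\in\cI .
\]
We claim that $-1\in\cM$.

For a monomial $\mu$ in the entries $g_j$ we have
$1-[\mu g_j]=1-[\mu]+[\mu](1-[g_j])$. By induction, $1-[\mu]\in\cM$ for all
monomials. Any Hermitian kernel is given by a Hermitian matrix with respect to
finitely many monomials. Hence it belongs to $\cM$ after addition of a large
constant. If $-1\notin\cM$, the Hahn--Banach theorem therefore yields a linear
functional $\ell$ on Hermitian kernels with $\ell\ge0$ on $\cM$ and $\ell(1)=1$.
It vanishes on $\cI$.

The seminorm $\ell([f])^{1/2}$ on $\cR$ defines a non--zero Hilbert space, on
which the $g_j$ act as commuting contractions. Commuting bounded operators have
a joint approximate eigenvalue \cite{Bu}. Here it is a character of $\cR$, that
is, a point $p_0\in\cC^\circ$. Thus there are $\xi_i\in\cR$ of norm one with
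$(f-f(p_0))\xi_i\to0$ for all $f\in\cR$. For $h\in\cI$ we obtain
$h(p_0,p_0)=\lim\ell(h[\xi_i])=0$. This contradicts \eqref{e:nozero} and proves
the claim.

Consequently $1+[f]+(1-[g])[f']\in\cI$ for suitable $f,f'$. Multiplying by
$\sum_{j<l}[g]^j$ we obtain vectors $f_l$ with
\begin{equation}\label{e:pos}
1+[f_l]-[f'\otimes g^{\otimes l}]\in\cI\qquad(l\ge1).
\end{equation}

The ring $\cR$ realizes all jets along any effective divisor of $\cC^\circ$. By
Nakayama's lemma it generates $\cB$ over $\cA$. Hence some vector $x_0$ over
$\cR$ has the properties (ii). We multiply \eqref{e:pos} by $2[x_0]$ and get
\[
[x_0]+[x_0]+[\sqrt2\,x_0\otimes f_l]-[y]\in\cI,\qquad
y:=\sqrt2\,x_0\otimes f'\otimes g^{\otimes l}.
\]
As $l\to\infty$, the norm of $y$ tends to zero uniformly on $S'$. So there are
constant matrices $T$ with $\|T\|\to0$ such that $y-Tx_0$ vanishes along
$k(D_z+D_w)$. We apply to the second copy of $[x_0]$ the identity
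\[
[x_0]-[y]=\bigl[(1-T^*T)^{-1/2}(x_0-T^*y)\bigr]-\bigl[(1-TT^*)^{-1/2}(y-Tx_0)\bigr].
\]
The result is a kernel $[x]-[x']\in\cI$ in which $x$ contains $x_0$ as a
subvector, while $x'$ vanishes along $k(D_z+D_w)$ and is arbitrarily small on
$S'$. This gives (i) and (ii).

Fix a basis $b$ of $\cB$, written as a column, and a matrix $Q$ over $\cA$ with
$b=Qx_0$. Write $x'=G_0b$. Then $G_0=O(z^{-k})$, because $(z-\lambda)^kx'$ has
entries in $\cB$. Choose a small compact neighbourhood $E'$ of $E$ such that
$z^{-1}(E')\subset S'$, such that $b$ remains a basis over $E'$, and such that
$\partial E'$ contains no branch value of $z$. Over a point of $\partial E'$ the
$n$ vectors $b(p)$ are linearly independent. By the maximum principle,
$\|G_0\|\le c\sup_{S'}\|x'\|$ on $E$, with $c$ independent of $l$. For large $l$
we may thus take for $G$ the matrix $G_0Q$, completed by zero columns. The same
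argument for $x'^\#$ gives $G'$.
\end{proof}

\subsection{Damping the non--real sheets}

Fix an $\iota$--invariant Riemannian metric on $\cC$, and let $d(p)$ be the
distance from $p$ to $\iota p$. On $\cC_+$ this function vanishes exactly on
$\Gamma$.

\begin{lemma}\label{l:damp}
There are $c>0$ and a rational function $\psi$ on $\cC$ with $\psi\psi^\#=1$ and
$|\psi(p)|\le e^{-c\,d(p)}$ for all $p\in\cC_+$.
\end{lemma}
\begin{proof}
The sets $\cC_+$ and $\cC_-$ meet only in $\Gamma$, and near $\Gamma$ they lie
on opposite sides of the real curve. So we may enlarge $\cC_+$ slightly to a
compact, smoothly bounded subsurface $W$ such that $W\cap\iota W$ consists of
real points and $W\cup\iota W$ is a neighbourhood of $S$. By Ahlfors' theorem
\cite{Ah}, the interior of each component of $W$ admits a proper holomorphic map
onto the unit disc. By reflection these maps define a meromorphic function
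$\psi_0$ near $S$ with $\psi_0\psi_0^\#=1$. Its modulus is less than one on one
side of the real curve and greater than one on the other, so $d\psi_0\ne0$ on
$\Gamma$. Hence $|\psi_0|\le e^{-cd}$ on $\cC_+$ for some $c>0$.

Recall that $S$ contains no component of $\cC$. By Runge's theorem with
interpolation \cite{Ro}, there is a rational function $g$ on $\cC$ with
$g=\psi_0e^{h}$ on a fixed neighbourhood of $S$, where $h$ is holomorphic and as
small as we please. By Cauchy's estimates we may assume
$|h(p)-h(\iota p)|\le c\,d(p)$ on $S$. The function
$\psi:=g/g^\#=\psi_0^2e^{h-h^\#}$ has the required properties.
\end{proof}

We now combine the two lemmas. Put
\[
y:=x-G'x',\qquad y':=x^\#-x'^\#G,\qquad \kappa(p):=H(p,\iota p).
\]
For $p,q$ in the same fibre of $z$, Lemma \ref{l:kernel} gives
\begin{equation}\label{e:biorth}
y'(q)\,x(p)=x^\#(q)\,y(p)=H(p,\iota q)=
\begin{cases}\kappa(p)&\text{if }p=q,\\0&\text{if }p\ne q.\end{cases}
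\end{equation}
On $\Gamma$ we have $\kappa=\|x\|^2-\|Gx\|^2>0$. So $\kappa$ has finitely many
zeros $p$ in $\cC_+$, and each satisfies $\overline{w(p)}\in\inn K$. For
$b\in\inn K$ the function $(w-\bar b)/(z-b)$ belongs to $\cB$ and vanishes along
$D_z$. Hence there is a product $\chi$ of such functions with
$(z-\lambda)^k\chi/\kappa\in\cB$. It satisfies $\chi\chi^\#=1$.

For a large integer $m$ let $f:=\chi\psi^m$. Since $\chi$ has modulus one at
real points, we have, after decreasing $c$,
\begin{equation}\label{e:f}
ff^\#=1,\qquad |f(p)|\le e^{-cm\,d(p)}\quad(p\in\cC_+).
\end{equation}
We define
\[
N(z):=\sum_{z(p)=z}f(p)\,\frac{y(p)\,y'(p)}{\kappa(p)},\quad
F:=\begin{bmatrix}N&G'\\G&0\end{bmatrix},\quad
X:=\begin{bmatrix}x\\fx'\end{bmatrix},\quad
Y:=\begin{bmatrix}fx\\x'\end{bmatrix},
\]
where the sum counts multiplicities. The size of $F$ does not depend on $m$. The
trace maps $\cB$ into $\cA$, so $F$ has entries in $\cA$ and is $O(z^{-k})$. By
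\eqref{e:biorth} we have $Nx=fy$ and $x^\#N=fy'$. Therefore
\begin{equation}\label{e:FXY}
FX=Y,\qquad Y^\#F=X^\#
\end{equation}
identically on $\cC$. The second identity may be written as
$F(z(p))^*Y(\iota p)=X(\iota p)$.

\begin{proposition}\label{p:F}
Let $m$ be sufficiently large. Then $F$ is transversal at every
$a\in\partial K$, of the order $r$ and in the direction $\nu$ given by
{\rm(L)}.
\end{proposition}
\begin{proof}
Let $M:=1-F^*F$. By \eqref{e:FXY}, the kernel of $M$ at a point of $\partial K$
contains the vectors $X(p)$ for the real points $p$ above it. They are linearly
independent by Lemma \ref{l:kernel}(ii). We show first that, for large $m$ and
everywhere on $\partial K$, they span the kernel and $M$ is positive
semidefinite.

Suppose that this fails at points $z_m\in\partial K$ for infinitely many $m$.
We may assume $z_m\to a$. Let $p_1^0,\dots,p_r^0$ be the real points over $a$.
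Let $p_j$ be the point over $z_m$ near $p_j^0$, and put
\[
f_j:=f(p_j),\qquad X_j:=X(p_j),\qquad d_j:=d(p_j),\qquad \eta_j:=1-|f_j|^2 .
\]
For large $m$, all real points over $z_m$ are among the $p_j$. By \eqref{e:f},
$\eta_j$ vanishes if and only if $p_j$ is real, and
\begin{equation}\label{e:deta}
d_j\le\Bigl(d_j+\frac1{2cm}\Bigr)\eta_j=o(\eta_j).
\end{equation}
We may assume $f_j\to\tau_j$, with $|\tau_j|\le1$. The other points over $z_m$
stay away from $\Gamma$. Their contribution to $N$ tends to zero, because
$\chi yy'/\kappa$ is bounded on $\cC_+$. Thus $F(z_m)$ tends to
\[
\Phi(\tau):=\begin{bmatrix}0&G'(a)\\G(a)&0\end{bmatrix}
+\sum_{j=1}^r\tau_j\begin{bmatrix}(yy'/\kappa)(p_j^0)&0\\0&0\end{bmatrix}.
\]
The first summand has norm less than one, and the others have rank at most one.

Let us examine $\Phi$ on the closed unit polydisc. If $|\tau_j|=1$, then
\eqref{e:biorth} shows that $\Phi(\tau)^*\Phi(\tau)$ fixes
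$X_j^0:=(x(p_j^0),\tau_jx'(p_j^0))$. On the torus, $\Phi(\tau)$ therefore has $r$
singular values equal to one. By the rank bound, all its other singular values
are smaller. By the maximum principle $\Phi$ is a contraction on the whole
polydisc.

Return to the limit point $\tau$ and let $J:=\{j\,|\,|\tau_j|=1\}$. Suppose
$\|\Phi(\tau)\xi\|=\|\xi\|$. By the maximum principle, $\Phi(\tau)\xi$ does not
change when the $\tau_j$ with $j\notin J$ are replaced by zero. The rank bound
shows that such vectors $\xi$ form a space of dimension at most $\#J$. So the
limit of $M(z_m)$ is positive semidefinite, and the $X_j^0$, $j\in J$, form a
basis of its kernel.

On a fixed complement of this kernel, $M(z_m)$ is uniformly positive definite.
We compute its Schur complement with respect to the vectors $X_j$, $j\in J$.
By \eqref{e:FXY},
\begin{equation}\label{e:gram}
X_l^*MX_j=X(p_l)^*X(p_j)-Y(p_l)^*Y(p_j)=(1-f_j\bar f_l)\,H(p_j,p_l).
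\end{equation}
For $j\ne l$ we have $H(p_j,\iota p_l)=H(\iota p_j,p_l)=0$. Hence
\[
H(p_j,p_l)=O(\min\{d_j,d_l\})=o(\sqrt{\eta_j\eta_l}).
\]
Further, $f(\iota p_j)=1/\bar f_j=f_j+O(\eta_j)$. By \eqref{e:deta}, the values
of $X$ and $Y$ at $\iota p_j$ differ from those at $p_j$ by $O(\eta_j)$. As
$F(z_m)$ is bounded, \eqref{e:FXY} gives $MX_j=X(p_j)-F^*Y(p_j)=O(\eta_j)$. The
Schur complement has therefore the entries
\[
\delta_{jl}\,\eta_j\,\kappa(p_j^0)+o(\sqrt{\eta_j\eta_l}),\qquad j,l\in J .
\]
For large $m$ it is positive semidefinite, and its corank is the number of $j$
with $\eta_j=0$. This contradicts the choice of $z_m$.

It remains to consider the derivative. Fix $a\in\partial K$, and let now $p_j$
be the point near $p_j^0$ over $a+\nu t$. Since $MX_j=0$ for $t=0$, the
derivative of $M$ on its kernel is obtained by differentiating \eqref{e:gram}
at $t=0$. For small $t>0$ we have $p_j\in\cC_+$, and $d(p_j)$ is comparable to
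$t$. By \eqref{e:f}, the diagonal entries of the derivative are at least $c_am$,
with $c_a>0$ independent of $m$. The other entries are bounded independently of
$m$, because $H(p_j^0,p_l^0)=0$. If $r=1$ we are done. The points with $r\ge2$
are singular points of $Z$, hence finite in number. So one large $m$ serves for
all of them.
\end{proof}

\section{From rational matrices to resolvents}\label{s:4}

We fix $m$ as in Proposition \ref{p:F}. An arbitrary approximation of $F$ by
resolvents would move the level curve. The next statement avoids this.

\begin{proposition}\label{p:A}
There are matrices $A_\eps$, $\eps>0$, of a fixed size such that
\begin{itemize}
\item[(i)] $\Delta_{A_\eps,\eps}$ vanishes on $Z\cap\C^2$;
\item[(ii)] for $\eps\to0$, the functions $\eps(A_\eps-z)^{-1}$ are holomorphic
on a fixed neighbourhood of $E$ and converge there uniformly. The limit
coincides with $F$ up to constant unitary factors and zero rows and columns.
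\end{itemize}
\end{proposition}
\begin{proof}
Let $D$ be the least effective divisor on $\cC$ which bounds the poles of all
entries of $X$ and $Y$. On $\cC_+$ it is zero, and on $\cC_-$ it is the pole
divisor of $f$. As usual, $L(D)$ is the space of rational functions with divisor
at least $-D$. Taylor coefficients and orders of vanishing will refer to local
trivializations of $\mathcal O(D)$. By \eqref{e:FXY} and $F=O(z^{-k})$, the
vector $Y$ vanishes along $kD_z$ and $X$ vanishes along $kD_w$.

\medskip\noindent{\em A realization of $F$.}
Let $e$ be a column whose entries form a basis of $L(D-D_z-D_w)$. The entries
of $(z-\lambda)e$ and of $(z-\lambda)fe^\#$ lie in $\cB$. By Lemma
\ref{l:kernel}(ii) there are matrices $G_1,G_2$ over $\cA$, vanishing at
infinity, with $e=G_1X$ and $e^\#=Y^\#G_2$. We choose a minimal realization
\[
\begin{bmatrix}F&G_2\\G_1&0\end{bmatrix}
=\begin{bmatrix}C_0\\C_1\end{bmatrix}(A_0-z)^{-1}\begin{bmatrix}B_0&B_1\end{bmatrix}.
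\]
Such a realization exists for every rational matrix vanishing at infinity, and
it has the following properties \cite{BGK}. The eigenvalues of $A_0$ are the
poles of the left hand side, so they lie in $\inn K$. For each $z\in\C$ the
matrices $A_0-z$, $C_0$, $C_1$ have no common non--zero kernel vector, and the
same holds for $A_0^*-z$, $B_0^*$, $B_1^*$.

Consider on $\cC$ the rational vectors
\[
v:=(A_0-z)^{-1}B_0X,\qquad u:=(A_0^*-w)^{-1}C_0^*Y .
\]
By \eqref{e:FXY} and the choice of $G_1,G_2$ they satisfy
\begin{equation}\label{e:io}
C_0v=Y,\qquad B_0^*u=X,\qquad C_1v=e=B_1^*u .
\end{equation}
Where $z$ is finite, minimality lets us recover $v$ holomorphically from
$B_0X$, $Y$ and $e$. At a pole of $z$ we have $v=O(X/z)$. Hence $v$ has entries
in $L(D-D_z)$. In the same way $u$ has entries in $L(D-D_w)$.

\medskip\noindent{\em Normalization at infinity.}
Let $\cV$ be the span of the Taylor coefficients of $v$ along $2D_w$, and let
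$\cU$ be that of $u$ along $2D_z$. The corresponding coefficients of $Y$, and
those of $X$, are linearly independent by Lemma \ref{l:kernel}(ii). By
\eqref{e:io}, $C_0$ is injective on $\cV$ and $B_0^*$ is injective on $\cU$.
From $F=O(z^{-2})$ we get $C_0B_0=0$.

We claim that $\cU\perp\cV$. Evaluating $u(q)^*A_0v(p)$ in two ways gives
\[
\bigl(z(p)-\overline{w(q)}\bigr)\,u(q)^*v(p)=Y(q)^*Y(p)-X(q)^*X(p).
\]
Let $p$ be near a pole of $w$ and $q$ near a pole of $z$. We read this identity
in power series of a local parameter for $p$ and the conjugate of one for $q$.
The right hand side has order at least $k=5n$, and the first factor on the left
has order at most $n$. So $u(q)^*v(p)$ has order at least $4n$. The Taylor
coefficients spanning $\cU$ and $\cV$ have order less than $2n$, and the claim
follows.

Let $W_3$ be the range of $B_0$. Then $W_3\subset\ker C_0$, and $\cU^\perp+W_3$
is the whole space. Moreover $\cV\subset\cU^\perp$ and $\cV\cap\ker C_0=0$.
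Choose a complement $W$ of $W_3$ with $\cV\subset W\subset\cU^\perp$. Put
$W_2:=W\cap\ker C_0$, and choose a complement $W_1\supset\cV$ of $W_2$ in $W$.

For invertible $T$ we may replace $A_0,B_i,C_i,v,u$ by
$TA_0T^{-1}$, $TB_i$, $C_iT^{-1}$, $Tv$, $(T^*)^{-1}u$. In this way we arrange
that $W_1,W_2,W_3$ are mutually orthogonal, that $C_0$ is isometric on $W_1$,
and that $B_0^*$ is isometric on $W_3$. Let $\Pi_i$ be the orthogonal projection
onto $W_i$. Then $B_0B_0^*=\Pi_3$ and $C_0^*C_0=\Pi_1$, so that
\begin{equation}\label{e:pencil}
(A_0-z)v=\Pi_3u,\qquad (A_0^*-w)u=\Pi_1v .
\end{equation}

Now $\cU\subset W_3$ and $\cV\subset W_1$. Thus $(1-\Pi_3)u$ has entries in
$L(D-2D_z-D_w)$. After multiplication by $z-\lambda$ these entries lie in the
span of those of $e=C_1v$. The same applies to $(1-\Pi_1)v$, with $z$ and $w$
exchanged. Hence there are {\em constant} matrices $P,Q$ with
\begin{equation}\label{e:const}
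(z-\lambda)(1-\Pi_3)u=Pv,\qquad (w-\bar\lambda)(1-\Pi_1)v=Qu .
\end{equation}

\medskip\noindent{\em The matrix.}
Put $\alpha:=\eps\Pi_1+\sqrt\eps\,\Pi_2$ and
$\beta:=\sqrt\eps\,\Pi_2+\eps\Pi_3$. On the direct sum of three copies of our
space we define
\[
\tilde A:=\begin{bmatrix}A_0&\alpha&Q^*\beta\\ \alpha P&\lambda&0\\ \beta&0&\lambda\end{bmatrix},
\qquad
\tilde v:=\begin{bmatrix}v\\ \alpha u\\0\end{bmatrix},\qquad
\tilde u:=\begin{bmatrix}u\\0\\ \beta v\end{bmatrix},
\]
\[
\Theta:=\diag(\alpha+\Pi_3,\ \eps,\ 1),\qquad
\Theta':=\diag(\Pi_1+\beta,\ 1,\ \eps).
\]
We have $\Theta\Theta'=\eps$. From \eqref{e:pencil} and \eqref{e:const} one reads
off, row by row,
\[
(\tilde A-z)\tilde v=\Theta^2\tilde u,\qquad
(\tilde A^*-w)\tilde u=\Theta'^2\tilde v .
\]
Hence $A_\eps:=\Theta^{-1}\tilde A\,\Theta$ satisfies
\[
(A_\eps-z)\,\Theta'\tilde v=\eps\,\Theta\tilde u,\qquad
(A_\eps^*-w)\,\Theta\tilde u=\eps\,\Theta'\tilde v
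\]
identically on $\cC$. By \eqref{e:io}, $v$ vanishes identically on no component.
This proves (i).

For $\eps\to0$ the matrix $\tilde A$ tends to $\diag(A_0,\lambda,\lambda)$, whose
spectrum lies in $\inn K$. Therefore
\[
\eps(A_\eps-z)^{-1}=\Theta'(\tilde A-z)^{-1}\Theta\ \longrightarrow\
\diag\bigl(\Pi_1(A_0-z)^{-1}\Pi_3,\ 0,\ 0\bigr)
\]
uniformly near $E$. Finally $F=C_0\,\Pi_1(A_0-z)^{-1}\Pi_3\,B_0$, where $C_0$ is
isometric on $W_1$ and $B_0^*$ is isometric on $W_3$. This proves (ii).
\end{proof}

We drop the standing assumptions and come to the main result.

\begin{theorem}\label{th:main}
For a non--empty compact set $K\subset\C$ the following are equivalent.
\begin{itemize}
\item[(i)] $K=\Lambda_\eps(A)$ for some matrix $A$ and some regular level $\eps$
of $A$.
\item[(ii)] $K$ satisfies {\rm(L)} and {\rm(R)}.
\item[(iii)] For every sufficiently small $\eps>0$ there is a matrix $A$ for
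which $\eps$ is regular and $K=\Lambda_\eps(A)$.
\end{itemize}
Moreover, a set satisfying {\rm(L)}, in particular a set with nonsingular
algebraic boundary, is a pseudospectrum if and only if it satisfies {\rm(R)}.
\end{theorem}
\begin{proof}
By Proposition \ref{p:nec} it suffices to show that (ii) implies (iii). By
\eqref{e:disc} we may assume that $K$ is not a disc. Let $A_\eps$ be given by
Proposition \ref{p:A} and put $R_\eps:=\eps(A_\eps-z)^{-1}$. By Proposition
\ref{p:F}, the limit of $R_\eps$ is transversal at each point of $\partial K$,
with the order and direction of (L).

We cover $\partial K$ by finitely many open rectangles as in Lemma \ref{l:mono}.
We take them so small that the description (L) is valid, and so narrow that the
graphs of the $\varphi_j$ cross them from side to side. Let $\eps$ be small and
consider one of the rectangles. The matrix $1-R_\eps^*R_\eps$ is singular on the
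$r$ graphs, by Proposition \ref{p:A}(i). For all but finitely many $s$ the numbers
$\varphi_j(s)$ are distinct. Only the $r$ lowest eigenvalues can vanish, and each
of them vanishes at most once as a function of $t$. Hence each vanishes exactly
once, and the lowest does so at $t=\max_j\varphi_j(s)$. By continuity the last
assertion holds for all $s$.

Let $U$ be the union of the rectangles. We have shown that $\|R_\eps\|$ equals
one on $\partial K$, is greater than one on $U\cap\inn K$, and is less than one
on $U\setminus K$. Since $R_\eps$ is holomorphic on $E$, the maximum principle
gives $\|R_\eps\|<1$ on the whole complement of $K$. By Lemma \ref{l:mono}, no
point of $\partial K$ is resolvent--critical for $A_\eps$.

Finally, we cover the compact set $K\setminus U$ by finitely many open discs whose
closures lie in $\inn K$. They do not depend on $\eps$. Let $A$ be the direct sum
of $A_\eps$ and the matrices \eqref{e:disc} which realize these discs at level
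$\eps$. Then $\sigma_A<\eps$ on $\inn K$, $\sigma_A=\eps$ on $\partial K$, and
$\sigma_A>\eps$ outside $K$. On $\partial K$ the minimal pairs of $A$ are those
of $A_\eps$. So $K=\Lambda_\eps(A)$ and the level is regular.
\end{proof}

Conditions (L) and (R) are preserved by M\"obius transformations which keep $K$
bounded. This gives an invariance property which is not apparent from the
definition of pseudospectra.

\begin{corollary}
The image of a pseudospectrum at a regular level under a M\"obius transformation
with pole outside of it is again a pseudospectrum at a regular level.
\end{corollary}

\section{Examples and arcs of critical points}\label{s:5}

We close with some cases in which (R) can be checked at once.

\medskip\noindent\textbf{Example 1}

\smallskip\noindent
Let $\phi$ be a rational function which is holomorphic and injective near the
closed unit disc, and let $K$ be the image of this disc. Then $Z$ is parametrized
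by $\zeta\mapsto\bigl(\phi(\zeta),\overline{\phi(1/\bar\zeta)}\bigr)$. If both
$\phi(\zeta)$ and $\phi(1/\bar\zeta)$ belong to $E$, then neither $\zeta$ nor
$1/\bar\zeta$ lies in the open disc. So $|\zeta|=1$. This proves (R) and shows
that only one branch of $Z$ passes through each boundary point. Hence $K$ is a
pseudospectrum.

The argument applies equally with the Schottky double of a multiply connected
domain in place of the sphere. By \cite{Gu}, the quadrature domains are the domains
on whose double the function $z$ extends meromorphically. So the closure of
every bounded quadrature domain with smooth boundary is a pseudospectrum.

\medskip\noindent\textbf{Example 2}

\smallskip\noindent
The following sets are not pseudospectra of any matrix at any level.
\begin{itemize}
\item[-] A set whose boundary contains a segment or an arc of a non--circular
conic. Here $(\infty,\infty)\in Z$.
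\item[-] An annulus centred at the origin. Here $(0,\infty)\in Z$ and $0\in E$.
\item[-] A lemniscate $\{|q|\le1\}$, where the polynomial $q$ has degree at least
two and a simple zero. The curve $q(z)\bar q(w)=1$ is irreducible, because a loop
around a simple zero of $\bar q$ permutes its sheets cyclically. So its closure
is $Z$. Two distinct boundary points with the same value of $q$ violate (R).
\end{itemize}

Although the resolvent--critical levels of a matrix are finite in number, the
resolvent--critical points need not be. Let $\gamma\subset\C$ be an irreducible
real algebraic curve with infinitely many points, and let $P(z,\bar z)=0$ be its
real--valued minimal equation, of degree $n$ in each variable. We call $\gamma$
{\em fully circular} if the coefficient of $z^n\bar z^n$ is not zero. This means
that the closure $Z_\gamma$ of $P(z,w)=0$ avoids $(\infty,\infty)$.

\begin{corollary}\label{c:arcs}
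The following are equivalent.
\begin{itemize}
\item[(i)] $\gamma$ is fully circular.
\item[(ii)] Some arc of $\gamma$ lies on the boundary of a pseudospectrum.
\item[(iii)] Some arc of $\gamma$ consists of resolvent--critical points of a
matrix.
\end{itemize}
\end{corollary}
\begin{proof}
In the cases (ii) and (iii), $\sigma_A$ has a constant value $\eps>0$ on an arc
of $\gamma$. So $P$ divides $\Delta_{A,\eps}$. The closure of the curve
$\Delta_{A,\eps}=0$ avoids $(\infty,\infty)$, and (i) follows.

Assume (i). Choose a nonsingular point $a\in\gamma$ with
$(a,\infty)\notin Z_\gamma$. Let $\delta$ be small and $\rho$ large. Cover the
annulus $\delta\le|z-a|\le\rho$ by finitely many open discs whose closures avoid
$a$. We may assume that their boundary circles meet each other and $\gamma$
transversally and without triple points. Let $K_\pm$ be the union of the closed
discs with
\[
\{z\;|\;|z-a|\le\delta,\ \pm P(z,\bar z)\ge0\}.
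\]

Both sets satisfy (L). We check (R) for each component of $Z$. For the circles
it holds because their discs lie in $K_\pm$. For $Z_\gamma$, note that the closed
exterior of $K_\pm$ lies in a small neighbourhood of $\{a,\infty\}$. By (i) and
the choice of $a$, only pairs of points near $a$ have to be considered. There
$Z_\gamma$ is the graph of the reflection in $\gamma$, which exchanges the two
sides, whereas the exterior lies on one side. So (R) holds.

By Theorem \ref{th:main} we have $K_\pm=\Lambda_\eps(A_\pm)$ with a common
$\eps$. This gives (ii). For $A:=A_+\oplus A_-$ we have $\sigma_A\le\eps$ near
$a$, with equality on $\gamma$. The points of $\gamma$ near $a$ are thus local
maxima of $\sigma_A$. By Lemma \ref{l:mono} they are resolvent--critical.
\end{proof}

\end{document}
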